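\documentclass[11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Nested and Isomorphic Decompositions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decomposition of a graph is nested if each part is isomorphic to a subgraph of the next. Katsamaktsis, Letzter, Pokrovskiy, and Sudakov proved that, for large $m$, every graph with $\binom{m+1}{2}$ edges has a nested decomposition with parts of sizes $1,2,\ldots,m$. Balla asked which other sizes can be prescribed. We prove that every graph with $e$ edges has a nested decomposition with \emph{any} given distinct sizes that sum to $e$ and are at most $c\sqrt e\log e$. For dense graphs and for regular graphs, we show that a decomposition into $k$ isomorphic parts exists whenever $k$ divides $e$ and $k\ge C\sqrt e/\log e$. Both bounds are best possible up to the constants.
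\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $G$ is a list of subgraphs whose edge sets partition $E(G)$. In the classical decomposition theorems the parts are specified in advance, and the host graph is complete or close to it. For an arbitrary host the parts cannot be specified, but one can still ask that they resemble each other.

The strongest such requirement is that all parts be isomorphic. Harary, Robinson, and Wormald~\cite{HRW} proved in 1978 that a complete graph can be decomposed into $k$ isomorphic parts whenever $k$ divides its number of edges. The same is true of any graph of maximum degree less than $k$, using matchings (see Ellingham and Wormald~\cite{EW}). With fewer parts, divisibility is no longer enough. Wormald~\cite{Wormald} showed that for fixed $k\ge2$ and $r>2k$, almost no $r$-regular graph has such a decomposition. Improving on Erd\H{o}s, Pach, and Pyber~\cite{EPP}, Lee, Loh, and Sudakov~\cite{LLS} showed that the largest pair of edge-disjoint isomorphic subgraphs that one can guarantee in a graph with $e$ edges has only $\Theta((e\log e)^{2/3})$ edges.

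A weaker requirement can be met in every host. Call a decomposition $H_1,\ldots,H_m$ \emph{nested} if each $H_i$ is isomorphic to a subgraph of $H_{i+1}$. Call a sequence of positive integers $a_1\le\dots\le a_m$ with sum $e$ \emph{universal} if every graph with $e$ edges has a nested decomposition in which $H_i$ has $a_i$ edges. The ascending subgraph decomposition conjecture, made in 1987 by Alavi, Boals, Chartrand, Erd\H{o}s, and Oellermann~\cite{ABCEO}, says that $1,2,\ldots,m$ is universal. After results for special classes, such as forests~\cite{FG} and regular graphs~\cite{FH}, it was proved for all large graphs.

\begin{theorem}[Katsamaktsis, Letzter, Pokrovskiy, and Sudakov~\cite{KLPS}]\label{thm:klps}
The sequence $1,2,\ldots,m$ is universal for all sufficiently large $m$.
\end{theorem}

Balla asked which sequences are universal (see the conclusion of~\cite{KLPS}). The proof of Theorem~\ref{thm:klps} obtains a small and a large part by cutting one of many isomorphic graphs in two, and its authors suggested that it might extend to sequences in which $a_i+a_{m-i}$ is constant. Our main theorem shows that no arithmetic structure is needed beyond distinctness. It also allows the parts to be much larger than $\sqrt e$.

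\begin{theorem}\label{thm:main}
There is $c>0$ such that the following holds. Every sequence of positive integers $a_1<\dots<a_m$ with sum $e$, in which all terms but the last are at most $c\sqrt e\log e$, is universal.
\end{theorem}

The bound $\sqrt e\log e$ has the right order, by a first moment argument of the kind used in~\cite{EPP,LLS}.

\begin{proposition}\label{prop:lower}
For all large $e$ there is a graph with $e$ edges and $\lceil4\sqrt e\rceil$ vertices that does not contain $\lceil2\log e\rceil$ edge-disjoint isomorphic subgraphs with at least $3\sqrt e\log e$ edges each.
\end{proposition}

So a universal sequence with large sum has fewer than $\lceil2\log e\rceil$ terms above $3\sqrt e\log e$. Apart from these few largest terms, this answers Balla's question for strictly increasing sequences up to a constant factor. For example, for large $m$ the sequence $a+1,\ldots,a+m$ is universal whenever $0\le a\le c'm\log^2m$, where $c'>0$ is a constant, and it is not universal for $a=\lceil100m\log^2m\rceil$. Theorem~\ref{thm:klps} is the case $a=0$.

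Distinctness cannot simply be dropped. If $a_1\ge2$ and $a_{m-1}=a_m$, then the disjoint union of a star and an edge has no nested decomposition with these sizes. When the degrees of the host are not too uneven, however, even equal sizes can be prescribed.

\begin{theorem}\label{thm:iso}
There are $C,\gamma>0$ such that the following holds. Let $G$ be a graph with $e\ge2$ edges whose maximum degree is at most $e^\gamma$ times its average degree, and let $k\ge C\sqrt e/\log e$. Then $G$ has a decomposition into $k$ isomorphic graphs if and only if $k$ divides $e$.
\end{theorem}

This applies to all regular graphs and to all large graphs of positive density. For a dense graph on $N$ vertices it extends the Harary--Robinson--Wormald theorem to every $k\ge CN/\log N$. With no assumption on the degrees we get an approximate decomposition.

\begin{theorem}\label{thm:near}
There are $C,\gamma>0$ such that if $C\sqrt e/\log e\le k\le e^{1/2+\gamma}$, then every graph with $e\ge2$ edges can be decomposed into $k$ isomorphic graphs and a remainder of at most $e^{1-\gamma}$ edges.
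\end{theorem}

A statement of this kind was proved in~\cite{KLPS} for $k=\Theta(\sqrt e)$, for graphs of maximum degree $O(\sqrt e)$, and with remainder $o(e)$. By Proposition~\ref{prop:lower}, the lower bound on $k$ in Theorems~\ref{thm:iso} and~\ref{thm:near} is optimal up to the value of $C$.

\paragraph{Notation.}
Graphs are finite and simple, and isolated vertices are ignored when parts are compared. The \emph{size} $e(G)$ of $G$ is its number of edges. Its maximum and average degrees are $\Delta(G)$ and $\bar d(G)$. For a vertex set $U$, we write $\vol(U)$ for the sum of the degrees of its vertices. Logarithms are natural, and the letter $e$ never denotes their base.

\paragraph{Outline of the proof.}
Think of the parts as colours, and of their sizes as the rows of a Young diagram. As in~\cite{KLPS}, each part will be a vertex-disjoint union of simple pieces: stars, subgraphs of complete bipartite graphs, and a matching. We give each kind of piece its own set of \emph{columns} of the diagram. This makes the parts nested automatically, whatever their sizes are.

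The logarithm comes from Lemma~\ref{lem:bicliques}. It splits the graph into very unbalanced complete bipartite graphs, each with a small \emph{core} and many \emph{leaves}, so that every vertex is a leaf only $O(\sqrt e/\log e)$ times. A colour needs few cores, and we choose these at random. Leaves of the same core are interchangeable, so at this stage we only decide how many of them each colour takes. The edges left over have small maximum degree and will form the matchings. One application of the local lemma (Lemma~\ref{lem:assign}) then distributes all the leaves and all the matching edges at once, leaving no remainder.

Vertices of large degree become centres of stars. Some edges fit none of these schemes, but they form a small graph, which we decompose using Theorem~\ref{thm:klps} and place in the largest few colours. Distinct sizes are needed only for this small graph and for vertices of degree $e^{1-o(1)}$ or close to it.

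Section~\ref{sec:reduction} deduces our theorems from a single lemma. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} proves that lemma.

\section{Finding nested decompositions}\label{sec:reduction}

\subsection{Diagrams}

A \emph{diagram} $D$ is a finite multiset of positive integers. We call its members \emph{columns}, and the value of a column its \emph{height}. The $j^{\text{th}}$ \emph{row} $r_j(D)$ is the number of columns of height at least $j$. The \emph{width} of $D$ is $w(D)=r_1(D)$, the \emph{height} of $D$ is that of its tallest column, and the \emph{area} is $|D|=\sum_jr_j(D)$. Every finite non-increasing sequence of positive integers is the sequence of nonzero rows of a unique diagram. If $D$ is partitioned into subdiagrams, then their rows add up to those of $D$.

A \emph{$D$-decomposition} of $G$ is a decomposition $H_1,H_2,\ldots$ in which $e(H_j)=r_j(D)$ and $H_{j+1}$ is isomorphic to a subgraph of $H_j$. Note that from now on the largest part comes first. We call $j$ the \emph{colour} of $H_j$.

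Throughout the paper we fix
\[
\beta=10^{-10}\qquad\text{and}\qquad C_0=10^4/\beta .
\]
The letter $n$ denotes a large real number, which plays the role of $\sqrt e$.

\begin{lemma}\label{lem:main}
Let $n$ be sufficiently large and let $G$ be a graph with $n^2$ edges. Let $D$ be a diagram of area $n^2$, width at most $(n\log n)/C_0$, and height at most $n^{1+\beta}$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $D$ has a column of height $h$ for every positive integer $h\le n^{1-\beta}$.
\item $\Delta(G)\le n^{\beta/2}\,\bar d(G)$.
\end{enumerate}
Then $G$ has a $D$-decomposition.
\end{lemma}

Since $\Delta(G)\le|V(G)|$, condition (ii) implies
\begin{equation}\label{eq:maxdeg}
\Delta(G)^2\le n^{\beta/2}\,\bar d(G)\,|V(G)|=2n^{2+\beta/2}.
\end{equation}
We will use the following observation twice.

\begin{observation}\label{obs:sums}
Let $M$ be a positive multiple of $4$. Every integer in $[M,M^2/10]$ is a sum of distinct integers from $(M/4,M]$.
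\end{observation}
\begin{proof}
The sums of $r$ distinct such integers fill the interval $\big[rM/4+\binom{r+1}2,\ rM-\binom r2\big]$. There is no gap between the intervals for $r$ and $r+1$ if $M/4+r^2+r\le3rM/4$, which holds for $1\le r\le M/4$. The interval for $r=M/4$ ends beyond $M^2/10$.
\end{proof}

\subsection{Proofs of the main results}

In each of the three theorems we may assume that $e$ is large, by decreasing $c$ or increasing $C$. We put $n=\sqrt e$ and $\gamma=\beta/4$.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:main}]
Let $M$ be the largest multiple of $4$ not exceeding $(n\log n)/C_0$. For small enough $c$, all terms but the last are at most $M/4$.

Suppose first that $a_m\le M$, and let $D$ have rows $a_m,\ldots,a_1$. The rows are distinct, so $D$ has a column of each height $1,\ldots,m$, and $n^{1-\beta}\le e/M\le m\le\sqrt2\,n$. Thus Lemma~\ref{lem:main}(i) applies.

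If $a_m>M$, then $a_m\le e\le M^2/10$. By Observation~\ref{obs:sums} we can replace $a_m$ by distinct terms from $(M/4,M]$ with the same sum. Apply the first case to the new sequence, and merge the parts that correspond to the new terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso} using Lemma~\ref{lem:main}]
Divisibility is clearly necessary, so let $k$ divide $e$. If $k\le n^{1+\beta}$, apply Lemma~\ref{lem:main}(ii) to the diagram with $e/k$ columns of height $k$. The parts are nested and of equal size, so they are isomorphic. Otherwise $k>\Delta(G)$ by~\eqref{eq:maxdeg}, and $G$ decomposes into $k$ matchings of equal size, by Vizing's theorem and exchanges along alternating paths (see~\cite{EW}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} using Lemma~\ref{lem:main}]
Take one column of each height $h\le n^{1-\beta}$. Add as many columns of height $k$ as possible without exceeding area $e$, say $f$ of them, and then at most one shorter column to make the area exactly $e$. The width is at most $e/k+n^{1-\beta}+1$, so Lemma~\ref{lem:main}(i) applies if $C$ is large. Each of the $k$ parts contains a copy of the last part, which has $f$ edges. These copies miss $e-kf\le n^{2-2\beta}+k\le e^{1-\gamma}$ edges.
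\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $N=\lceil4\sqrt e\rceil$, $k=\lceil2\log e\rceil$ and $f=\lceil3\sqrt e\log e\rceil$. Choose $G\subseteq K_N$ with $e$ edges uniformly at random. There are at most $N^{2f}N^{kN}$ lists of $k$ edge-disjoint isomorphic subgraphs of $K_N$ of size $f$, as such a list is determined by one graph and $k$ permutations. Each list lies in $G$ with probability at most $\big(e/\binom N2\big)^{kf}\le\exp(-2kf)$. For large $e$ we have $2\log N\le k$ and $N\log N<f$, so the expected number of lists in $G$ is less than $1$.
\end{proof}

\section{Preliminary lemmas}\label{sec:prelim}

We use the following standard forms of the Chernoff bound (see, e.g.,~\cite{McD}).

\begin{theorem}\label{thm:chernoff}
Let $\xi$ be the sum of random variables $\xi_1,\ldots,\xi_N$ with values in $[0,a]$, and let $x>0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
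\item Suppose that $\xi_i$ is determined at step $i$ of a random process, and that the sum over $i$ of the expectation of $\xi_i$ given the earlier steps is always at most $x$. Then $\Pb[\xi\ge2x]\le\exp(-x/(3a))$.
\item If the $\xi_i$ are independent, $\Ex\xi\le x$ and $0<y\le x$, then $\Pb[|\xi-\Ex\xi|\ge y]\le2\exp(-y^2/(3ax))$.
\end{enumerate}
\end{theorem}

\subsection{Diagram lemmas}

The first lemma will be used to share out both rows and columns in given proportions.

\begin{lemma}[cf.\ Tijdeman~\cite{Tijdeman}]\label{lem:share}
Let $p_1,\ldots,p_k\ge0$ have sum $1$. For every $N$ there is a partition $I_1,\ldots,I_k$ of $[N]$ such that, for all $i$ and all $x_1\ge\dots\ge x_N\ge0$,
\[
\Big|\sum_{j\in I_i}x_j-p_i\sum_{j=1}^Nx_j\Big|\le x_1.
\]
In particular, a diagram $D$ of height at most $m$ has a partition $D_1,\ldots,D_k$ in which $|D_i|$ is within $m$ of $p_i|D|$ and $w(D_i)\le p_iw(D)+1$.
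\end{lemma}
\begin{proof}
Tijdeman's theorem gives a partition with $\big||I_i\cap[h]|-p_ih\big|\le1$ for all $i$ and all $h\le N$. Multiply by $x_h-x_{h+1}$, where $x_{N+1}=0$, and sum over $h$. For the last statement, list the columns by non-increasing height, and apply the inequality to the heights and to the all-ones sequence.
\end{proof}

The next lemma is our only use of Theorem~\ref{thm:klps}.

\begin{lemma}\label{lem:small}
There is a constant $h_0$ such that every graph $F$ has a $D_F$-decomposition for some diagram $D_F$ whose columns have distinct heights, all at most $\max\{h_0,2\sqrt{2e(F)}\}$.
\end{lemma}
\begin{proof}
If $e(F)\le h_0$, decompose $F$ into single edges, which takes at most one column. Otherwise write $e(F)=\binom{k+1}2+x$ with $0\le x\le k$. Let $x$ of the edges be parts on their own, and apply Theorem~\ref{thm:klps} to the rest. The columns have heights $1,\ldots,k-1$ and $k+x$.
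\end{proof}

\subsection{Decomposing into unbalanced bicliques}

A \emph{biclique} $B$ is a complete bipartite graph in which one side $S_B$ is designated as the \emph{core}. The other side $N_B$ is the set of \emph{leaves}, and the \emph{type} of $B$ is $|S_B|$.

Erd\H{o}s and Pyber~\cite{EP} proved that every $N$-vertex graph has a decomposition into bicliques with each vertex in $O(N/\log N)$ of them. Such decompositions can be found by cutting neighbourhoods into short blocks and collecting the vertices that share a block. This idea goes back to Lupanov and Nechiporuk; see Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS} for its history and for sharp bounds. We need a one-sided version that depends only on the number of edges.

\begin{lemma}\label{lem:bicliques}
Let $n$ be large, and let $H$ be a graph with $e(H)\le n^2$ and $\Delta(H)\le n^{1+10\beta}$. Then $H$ can be decomposed into a graph $G_0$ with $\Delta(G_0)\le2n^{1-\beta}$ and a family $\cB$ of bicliques such that:
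\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|S_B|\le\log n$ and $|N_B|\ge n^{1-2\beta}$ for all $B\in\cB$;
\item each vertex is a leaf of at most $5n/(\beta\log n)$ members of $\cB$;
\item if $\cB$ has $\mu$ edges in total, then each type that occurs accounts for at least $\min\{\mu,n^{2-5\beta}\}$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Label the vertices $1,2,\ldots$ by non-increasing degree, so that $i\cdot d(i)\le2n^2$. Let $t=(\beta/3)\log n$. Call a nonempty set $\{i_1<\dots<i_s\}$ a \emph{block} if
\[
\sum_{l=1}^{s-1}\sqrt{i_{l+1}-i_l}\le t.
\]
A block has at most $t+1$ elements. Since $\sum_{g\ge1}\exp(-2\sqrt g)\le\int_0^\infty\exp(-2\sqrt x)\,dx=1/2$, the number of possible sequences of gaps in a block is at most $\exp(2t)\sum_{l\ge0}2^{-l}=2\exp(2t)$. Hence each vertex lies in at most $2(t+1)\exp(2t)\le n^\beta$ blocks.

Consider the neighbours of a vertex $i$ that precede it. There are at most $d(i)$ gaps between consecutive ones, and these sum to less than $i$. By Cauchy--Schwarz, their square roots sum to at most $\sqrt{i\cdot d(i)}\le\sqrt2\,n$. Going from left to right, cut these neighbours greedily into maximal blocks. Each block but the last, together with the gap after it, contributes more than $t$ to the sum. So $i$ uses at most $1+\sqrt2\,n/t$ blocks. For each block $S$, form the biclique with core $S$ whose leaves are the vertices that use $S$. These bicliques decompose $H$.

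Put those with at least $n^{1-2\beta}$ leaves into $\cB$. Orient the edges of the others from leaf to core, so that all in-degrees are at most $n^\beta\cdot n^{1-2\beta}=n^{1-\beta}$. For each vertex of out-degree at least $n^{1-2\beta}$, add the star of its outgoing edges to $\cB$ as a biclique of type $1$. The remaining edges form $G_0$, and $\Delta(G_0)\le2n^{1-\beta}$.

To get (c), note that a biclique of type $s$ can be broken into $s$ bicliques of type $1$ with the same leaves. Break bicliques one at a time until type $1$ has at least $n^{2-5\beta}$ edges or no other type is left. Then, for each type $s\ge2$ that has fewer than $n^{2-5\beta}$ edges, break all its bicliques. A biclique has at most $n^{1+10\beta}\log n$ edges, so the broken bicliques have $O(n^{2-5\beta}\log n)$ edges in total. They therefore give rise to at most $n^{1-2\beta}$ new bicliques. Each vertex is now a leaf at most
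\[
1+\frac{\sqrt2\,n}{t}+n^{1-\beta}+n^{1-2\beta}\le\frac{5n}{\beta\log n}
\]
times.
\end{proof}

\subsection{Assigning colours}

A \emph{task} $T$ consists of $n_T\ge1$ \emph{items} and $n_T$ \emph{slots}. Each item occupies one or two vertices, and each slot has a colour. Items of different tasks count as different even if they occupy the same vertices. The \emph{share} $\pi_T(j)$ is the proportion of the slots of $T$ that have colour $j$. An \emph{assignment} for a family of tasks is a bijection from items to slots within each task. It gives every item a colour.

The next lemma is proved in the same way as the Erd\H{o}s--Spencer theorem on Latin transversals~\cite{ES}.

\begin{lemma}\label{lem:assign}
Let $\eps=1/100$. Consider a finite family of tasks, and a vertex set $\Phi_j$ for each colour $j$. Suppose that:
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item for every vertex $v$ and colour $j$ we have $\sum_Td_T(v)\pi_T(j)\le\eps$, where $d_T(v)$ is the number of items of $T$ that occupy $v$;
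\item for every item $x$ of a task $T$, the colours $j$ for which $x$ meets $\Phi_j$ have total share at most $\eps$ in $T$;
\item for every task $T$ and colour $j$, at most $\eps n_T$ items of $T$ meet $\Phi_j$.
\end{enumerate}
Then there is an assignment in which, for every $j$, the items of colour $j$ are disjoint from each other and from $\Phi_j$.
\end{lemma}
\begin{proof}
Choose the bijections uniformly and independently. There are two kinds of bad events. The first says that a given item meeting $\Phi_j$ receives a given slot of colour $j$. It has probability $1/n_T$, where $T$ is the task of the item. The second says that two given intersecting items, of tasks $T$ and $T'$, receive two given slots of the same colour. It has probability at most $2/(n_Tn_{T'})$, even if $T=T'$.

By (A2) and (A3), the events of the first kind that involve a fixed item, or a fixed slot, have total probability at most $\eps$. By (A1), the events of the second kind that send a fixed item of $T$ to a fixed slot have total probability at most $4\eps/n_T$. So each item and each slot is involved in bad events of total probability at most $5\eps$. Call two bad events \emph{adjacent} if they share an item or a slot. The events adjacent to a given one have total probability at most $20\eps$.

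Let $E$ be a bad event. Take any collection of other bad events not adjacent to $E$, and let $\Omega$ be the event that none of them occurs. Let $E'$ prescribe any possible slots for the items of $E$. Fix a permutation of the slots, preserving tasks, that turns $E$ into $E'$ and moves only slots named in $E$ or $E'$. When it is applied to an assignment in $E\cap\Omega$, every new item--slot pair involves an item or a slot of $E$. The result therefore lies in $E'\cap\Omega$. Thus $\Pb[E\cap\Omega]\le\Pb[E'\cap\Omega]$, and averaging over $E'$ gives $\Pb[E\cap\Omega]\le\Pb[E]\,\Pb[\Omega]$.

Given this inequality, the lopsided local lemma~\cite{ES,LS} says that all bad events can be avoided if there are $x_E\in[0,1)$ with $\Pb[E]\le x_E\prod(1-x_{E''})$, where the product is over the events $E''$ adjacent to $E$. Take $x_E=2\Pb[E]$. The product is then at least $1-40\eps\ge1/2$, as required.
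\end{proof}

\section{Nested decompositions with prescribed diagrams}\label{sec:proof}

In this section we prove Lemma~\ref{lem:main}. Let $m$ and $w$ be the height and width of $D$, so that the set of colours is $[m]$. Put
\[
\tau=\frac n{\log n},\qquad\kappa=C_0\tau,\qquad\theta=n^{-20\beta}.
\]
Then $w\le n^2/\kappa\le n^{1+\beta}$ and $\kappa\le m\le n^{1+\beta}$. We delete isolated vertices, which preserves (ii) and leaves at most $2n^2$ vertices. All asymptotic estimates are for $n\to\infty$ and are uniform in the other variables. We apply Theorem~\ref{thm:chernoff} only polynomially many times, always with failure probability at most $\exp(-n^\beta)$, so we do not mention the union bounds again.

\subsection{Sorting the edges}

Let $A$ be the set of vertices of degree at least $n^{1+10\beta}$, and $A^+$ the set of those of degree at least $n^{1.7}$. Then $|A|\le2n^{1-10\beta}=o(\tau)$ and $|A^+|\le2n^{0.3}$. If $\Delta(G)\le\tau$, put $G_0=G$ and $\cB=\emptyset$. Otherwise obtain $G_0$ and $\cB$ by applying Lemma~\ref{lem:bicliques} to $G-A$. Either way, $\Delta(G_0)\le\tau$. Let $\mu$ be the number of edges in $\cB$.

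The six intervals $(n^{2-\sigma},n^{2-\sigma/10})$ with $\sigma\in\{10^{-2},\ldots,10^{-7}\}$ are disjoint. So we can fix such a $\sigma$ for which each of the five numbers
\[
\Delta(G),\qquad\vol(A),\qquad\vol(A\setminus A^+),\qquad\mu,\qquad e(G_0)
\]
is either \emph{small}, meaning at most $n^{2-\sigma}$, or \emph{large}, meaning at least $n^{2-\sigma/10}$. Note that $\sigma\ge1000\beta$. Put
\[
M=4\lceil6n^{1-\sigma/2}\rceil,\qquad\eta=n^{-\sigma/3},
\]
so that $M/\kappa=o(\eta)$ and $\eta=o(\theta)$.

Let $X=A^+$ if $\Delta(G)$ is large, and $X=\emptyset$ otherwise. Define a vertex set $Y$ and a graph $F_0$ as follows.
\begin{itemize}[nosep]
\item If $\vol(A\setminus X)$ is large, let $Y=A\setminus X$. Otherwise let $Y=\emptyset$, and put all edges of $G-X$ that meet $A\setminus X$ into $F_0$.
\item If $\mu$ and $e(G_0)$ are both small, move all edges of $G_0$ to $F_0$, leaving $G_0$ empty.
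\item If $\mu$ is small, move all edges of $\cB$ to $F_0$, leaving $\cB=\emptyset$ and $\mu=0$.
\end{itemize}
Then $e(F_0)\le3n^{2-\sigma}$, no edge of $F_0$ meets $X\cup Y$, and all vertices of $Y$ have degree at most $n^{2-\sigma}$.

Let $G^*$ consist of the edges of $G-X$ outside $F_0$. It is made up of $G_0$, the bicliques of $\cB$, and the edges of $G-X$ that meet $Y$. Either $G^*$ is empty or $e(G^*)\ge n^{2-\sigma/10}/2$.

\begin{claim}
If \textup{(ii)} holds, then $X$ and $F_0$ are empty.
\end{claim}
\begin{proof}
By~\eqref{eq:maxdeg} we have $A=\emptyset$. If $\Delta(G)\le\tau$, then $e(G_0)$ is large and $\cB$ is empty, so nothing is moved. Otherwise $\bar d(G)\ge\tau n^{-\beta/2}$, while $\Delta(G_0)\le2n^{1-\beta}=o(\bar d(G))$. So $\mu=(1-o(1))n^2$ is large, and again nothing is moved.
\end{proof}

Thus if $X$ or $F_0$ is nonempty, then (i) holds. In that case we fix a subdiagram $Z\subseteq D$ with one column of each height $1,\ldots,M$. By Lemma~\ref{lem:small}, every graph $F$ with at most $4n^{2-\sigma}$ edges has a $D_F$-decomposition in which $D_F$ consists of columns of $Z$ of height at most $M/4$.

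\subsection{Sharing out the columns}

We first choose $D^*\subseteq D$ with
\begin{equation}\label{eq:Dstar}
|D^*|=e(G^*)\qquad\text{and}\qquad w(D^*)\le2|D^*|/\kappa.
\end{equation}
Suppose that $X=\emptyset$. Put $F=F_0$ and take a $D_F$-decomposition of $F$ as above, with $D_F=\emptyset$ if $F$ is empty. Then $D^*=D\setminus D_F$ satisfies~\eqref{eq:Dstar}, because $e(G^*)\ge n^2/2$.

Suppose that $X\ne\emptyset$. If $G^*$ is empty, let $D^*=\emptyset$. Otherwise note that $e(G^*)\le n^2-\Delta(G)\le|D\setminus Z|$. Apply Lemma~\ref{lem:share} to $D\setminus Z$ with proportion $(e(G^*)-2m)/|D\setminus Z|$. This gives a subdiagram of width at most $(1+o(1))e(G^*)/\kappa$, whose area falls short of $e(G^*)$ by a number in $[m,3m]\subseteq[M,M^2/10]$. By Observation~\ref{obs:sums}, we can make up the difference with columns of $Z$ of height more than $M/4$. As $M=o(e(G^*)/\kappa)$, the resulting diagram $D^*$ satisfies~\eqref{eq:Dstar}. In this case $F$ will be defined in Section~\ref{sec:stars}.

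Next we partition $D^*$, assuming it is nonempty, by setting a target area for each kind of piece.

\emph{Stars.} If $Y\ne\emptyset$, let $W=\lceil n^\beta\rceil$, and greedily split $Y$ into groups $Y_1,\ldots,Y_W$ whose volumes differ by at most $n^{2-\sigma}$. Each has volume $(1+o(1))\vol(Y)/W$. For $u\in Y$ let $N_u=N_G(u)\setminus A$, so that $|N_u|-\tau=(1-o(1))d(u)$. The target of the group $Y_g$ is $t_g=\sum_{u\in Y_g}(|N_u|-\tau)$. For $u\in Y_g$ we have
\begin{equation}\label{eq:pu}
p_u:=\frac{|N_u|-\tau}{t_g}\le\frac{2Wn^{2-\sigma}}{n^{2-\sigma/10}}\le n^{-\sigma/2}.
\end{equation}
In particular $|Y_g|\ge n^{\sigma/2}$. If $Y=\emptyset$, let $W=0$.

\emph{Bicliques.} For each type $s$ that occurs in $\cB$, let $\cB_s$ be the family of bicliques of that type, and let $\mu_s$ be their total size. By Lemma~\ref{lem:bicliques}(c), $\mu_s\ge n^{2-\sigma/10}$. The target of type $s$ is $(1-\theta)\mu_s$.

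\emph{Matchings.} The last target is
\begin{equation}\label{eq:tR}
t_R=e(G_0)+e(G[Y])+\tau|Y|+\theta\mu.
\end{equation}

The targets sum to $e(G^*)$. Each is at least $\tau n^{\sigma/2}$, which is much larger than $m$ and $\kappa$. By Lemma~\ref{lem:share} and~\eqref{eq:Dstar}, we can partition $D^*$ into diagrams $D^Y_g$ for the groups, $D_s$ for the types, and $D_R$ for the matchings, so that each of these diagrams $D'$ has area within $m$ of its target and satisfies
\begin{equation}\label{eq:width}
w(D')\le3|D'|/\kappa.
\end{equation}

\subsection{Choosing the centres of the stars}\label{sec:stars}

Each colour gets one \emph{centre} from each group $Y_g$, and one from $X$ if $X\ne\emptyset$. For $u\in X\cup Y$ we will specify the size $\ell_j(u)$ of the star at $u$ in colour $j$. It is zero unless $u$ is a centre of $j$. We write $\ell(u)=\sum_j\ell_j(u)$. The leaves of these stars will come from a set $N_u$, which is already defined for $u\in Y$.

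\paragraph{Centres in $Y$.}
For each $g$, use Lemma~\ref{lem:share} to distribute the colours among the vertices $u\in Y_g$ in the proportions $p_u$. If $u$ receives $j$, then $u$ is a centre of $j$ and $\ell_j(u)=r_j(D^Y_g)$. By~\eqref{eq:width}, $w(D^Y_g)=O(n^2/(W\kappa))=o(\tau)$, and by~\eqref{eq:pu}, $p_um=o(\tau)$. Apply the inequality of Lemma~\ref{lem:share} to three sequences: the rows of $D^Y_g$, its first $M$ rows followed by zeros, and the all-ones sequence. For every $u\in Y$ we obtain
\begin{gather}
\ell(u)=|N_u|-(1+o(1))\tau,\label{eq:Yload}\\
\sum_{j\le M}\ell_j(u)\le4M|N_u|/\kappa+o(\tau)=o(|N_u|),\label{eq:Ytop}\\
u\text{ is a centre of at most }n^{1-\sigma/3}\text{ colours}.\label{eq:Ycount}
\end{gather}

\paragraph{Centres in $X$.}
Suppose that $X\ne\emptyset$. Order $X$ starting with a vertex $u_1$ of maximum degree. For $u\in X$, let $N_u$ be the set of neighbours of $u$ other than earlier vertices of $X$. Then $|N_u|\ge n^{1.7}/2$, and $e_X:=\sum_{u\in X}|N_u|$ is the number of edges meeting $X$.

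Let $x_j=r_j(D\setminus D^*)$ and $\Lambda=\sum_{j>M}x_j$. The diagram $D\setminus D^*$ has area $e_X+e(F_0)$, and $Mw=o(\Delta(G))$. Hence $\Lambda\ge e_X-\Delta(G)/2\ge\Delta(G)/2$. Make $u_1$ a centre of every colour $j\le M$. Independently for each $j>M$, choose a centre from $X$: take $u\ne u_1$ with probability $(|N_u|-n^{1.6})/\Lambda$, and take $u_1$ otherwise. This is possible because $\sum_{u\ne u_1}|N_u|=e_X-\Delta(G)\le\Lambda$. If $u$ is chosen for $j>M$, put $\ell_j(u)=x_j$.

For $u\ne u_1$ we have $\Ex\,\ell(u)=|N_u|-n^{1.6}$. For $v\in Y$, the sum of $x_j$ over the colours with centre $v$ is at most $n^{1-\sigma/3}w=o(\Delta(G))$, by~\eqref{eq:Ycount}. So the sum of $\ell_j(u)$ over these colours has expectation $o(|N_u|)$. Apply Theorem~\ref{thm:chernoff}(b) with $a=w$, $x=n^2$ and $y=n^{1.6}$. We can fix a choice such that, for all $u\in X\setminus\{u_1\}$ and $v\in Y$,
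\begin{equation}\label{eq:Xload}
0\le|N_u|-\ell(u)\le2n^{1.6}\qquad\text{and}\qquad\sum_{j:\ v\text{ is a centre of }j}\ell_j(u)=o(|N_u|).
\end{equation}

For each $u\in X\setminus\{u_1\}$, take $|N_u|-\ell(u)$ edges from $u$ to $N_u\setminus A$, and let $I_u$ be the set of the other $\ell(u)$ vertices of $N_u$. Let $F$ consist of $F_0$ and the edges just taken. Then $e(F)\le3n^{2-\sigma}+4n^{1.9}\le4n^{2-\sigma}$. Take a $D_F$-decomposition of $F$ using columns of $Z$ of height at most $M/4$. None of these columns is in $D^*$.

Let $D_X=D\setminus(D^*\cup D_F)$. Its rows beyond the $M^{\text{th}}$ are still the numbers $x_j$. Put $\ell_j(u_1)=r_j(D_X)$ for $j\le M$. Since
\[
|D_X|=e_X+e(F_0)-e(F)=|N_{u_1}|+\sum_{u\in X\setminus\{u_1\}}\ell(u),
\]
we have $\ell(u_1)=|N_{u_1}|$ exactly. Let $I_{u_1}=N_{u_1}$.

\medskip
Whether or not $X$ is empty, we now have a $D_F$-decomposition $F_1,F_2,\ldots$ of $F$. Each $F_j$ has at most $M/2$ vertices, and it is empty for $j>M$. No edge of $F$ meets $Y$, nor $u_1$ when $X\neq\emptyset$. So no centre of a colour $j$ lies in $F_j$.

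\begin{claim}\label{claim:stars}
Let $u\in X\cup Y$ and $v\in N_u$. Then $\ell(u)=(1-o(1))|N_u|$. Moreover, the sum of $\ell_j(u)$ over the colours $j$ that satisfy $j\le M$ or have $v$ as a centre is $o(|N_u|)$.
\end{claim}
\begin{proof}
For $u\in Y$ this follows from~\eqref{eq:Yload} and~\eqref{eq:Ytop}, since $v\notin A$ is never a centre. Let $u\in X$. A colour has only one centre in $X$, so $v$ can be a centre of the same colour as $u$ only if $v\in Y$. For $u\ne u_1$ the claim follows from~\eqref{eq:Xload}, since $u$ is not a centre of any $j\le M$. For $u=u_1$ the sum is at most $(M+n^{1-\sigma/3})w=o(\Delta(G))$.
\end{proof}

\subsection{Choosing the cores}

Let $L=\lceil\sqrt n\rceil$. Consider infinitely many disjoint bicliques of type $s$ with $L$ leaves each. List their edges biclique by biclique, and leaf by leaf within each biclique. Let $J_s(r)$ be the graph formed by the first $r$ edges, so that $J_s(r)\subseteq J_s(r+1)$. It has $\lceil r/(sL)\rceil$ components and $\lfloor r/s\rfloor$ \emph{full} leaves. It also has at most one \emph{partial} leaf, which is joined to only part of its core.

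Colour $j$ will contain a copy of $J_s(r_j(D_s))$ for each type $s$. We call the components of these graphs the \emph{components of colour $j$}. Their cores have at most $w/L+\log^2n\le n^{0.6}$ vertices in total.

For $B\in\cB_s$ let $p_B=s|N_B|/\mu_s$. This is a probability distribution on $\cB_s$. Since the bicliques avoid $A$, every vertex $v$ satisfies
\begin{equation}\label{eq:spread}
\sum_{B\in\cB_s:\ v\in S_B}p_B\le\frac{s\,n^{1+10\beta}}{\mu_s}\le n^{\sigma/8-1}.
\end{equation}
Independently for each colour $j$, go through its components in a fixed order. Call a biclique \emph{available} if its core avoids $V(F_j)$ and the cores already chosen for $j$. A component of type $s$ chooses an available $B\in\cB_s$ with probability proportional to $p_B$, and takes $S_B$ as its core. Let $U_j$ be the union of the cores chosen for $j$.

At most $M$ vertices have to be avoided at any step. By~\eqref{eq:spread}, the unavailable members of $\cB_s$ have total weight at most $Mn^{\sigma/8-1}\le\eta/2$. So, whatever happened earlier, $B$ is chosen with probability at most $(1+\eta)p_B$, and with probability at least $p_B$ if it is available. In particular,
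\begin{equation}\label{eq:inU}
\Pb[v\in U_j]\le2n^{0.6}\,n^{\sigma/8-1}\le n^{-0.3}\qquad\text{for all $v$ and $j$}.
\end{equation}
A biclique $B$ is chosen by at most one component of colour $j$. Let $\ell_j(B)\le L$ be the number of full leaves of that component, or $0$ if there is no such component, and let $\ell(B)=\sum_j\ell_j(B)$.

\begin{claim}\label{claim:cores}
The cores can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every $B\in\cB$ satisfies $(1-2\theta)|N_B|\le\ell(B)\le(1-\theta/2)|N_B|$, and is chosen by at most $\theta|N_B|/4$ components with a partial leaf.
\item Every $B\in\cB$ satisfies $\sum_{j\le M}\ell_j(B)=o(|N_B|)$.
\item For every vertex $v$ and colour $j$, we have $\sum_{B:\,v\in N_B}\ell_j(B)/|N_B|\le1/250$.
\item Every vertex lies in $U_j$ for at most $n^{0.8}$ colours $j$.
\item For every $T\in X\cup Y\cup\cB$ and $v\in N_T$, we have $\sum_{j:\,v\in U_j}\ell_j(T)=o(|N_T|)$.
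\end{enumerate}
\end{claim}
\begin{proof}
Let $B\in\cB_s$ and write $r_j=r_j(D_s)$. By~\eqref{eq:width}, $r_j\le3\mu_s/\kappa$. Even when each step is conditioned on the earlier ones, the expected contributions of the components of colour $j$ to $\ell_j(B)$ sum to at most
\begin{equation}\label{eq:mean}
(1+\eta)p_B\,\frac{r_j}s=(1+\eta)|N_B|\,\frac{r_j}{\mu_s}\le\frac{4|N_B|}\kappa.
\end{equation}
If $j>M$, then $F_j$ is empty. By~\eqref{eq:inU}, $B$ is then available at any given step with probability at least $1-n^{-0.3}\log n\ge1-\eta$. So $\Ex\,\ell_j(B)\ge(1-\eta)p_B(r_j/s-1)$. Now $\sum_jr_j$ is within $m$ of $(1-\theta)\mu_s$, the first $M$ rows sum to at most $3M\mu_s/\kappa=o(\eta\mu_s)$, and $sm=o(\eta\mu_s)$. Therefore
\[
\Ex\,\ell(B)=(1-\theta+O(\eta))|N_B|.
\]
The variables $\ell_j(B)$ are independent and at most $L$, and $\theta^2|N_B|/L\ge n^{0.4}$. As $\eta=o(\theta)$, Theorem~\ref{thm:chernoff}(b) gives the first part of (a).

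The rest follows from Theorem~\ref{thm:chernoff}(a). Each colour has at most one partial leaf of type $s$, so the expected number of components with a partial leaf that choose $B$ is at most $2mp_B\le\theta|N_B|/8$. This completes (a). For (b), use~\eqref{eq:mean} and take $x=4M|N_B|/\kappa$ and $a=L$.

For (c), expose the components of colour $j$ one at a time. Each adds at most $L/n^{1-2\beta}\le n^{-0.4}$ to the sum. By~\eqref{eq:mean} and Lemma~\ref{lem:bicliques}(b), the conditional expectations sum to at most $(4/\kappa)(5\tau/\beta)=1/500$.

Part (d) follows from~\eqref{eq:inU}, since $mn^{-0.3}\le n^{0.8}/2$.

For (e), first let $T\in X\cup Y$. The numbers $\ell_j(T)\le w$ were fixed earlier, so by~\eqref{eq:inU} the sum has expectation at most $n^{-0.3}|N_T|$. We take $x=n^{-\beta}|N_T|$ and $a=w$, noting that $x/a\ge n^{7\beta}$. Now let $T=B\in\cB_s$, so that $v\notin S_B$. The probability that a given component chooses $B$, and that another component of the same colour chooses a core containing $v$, is at most $(1+\eta)^2p_B\,n^{0.6}\,n^{\sigma/8-1}\le n^{-0.3}p_B$. So the sum has expectation at most $x=n^{-0.3}|N_B|$, and we take $a=L$.
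\end{proof}

Fix such a choice. We now pick the partial leaves greedily; there are at most $m\log n$ of them. Suppose that a component of colour $j$ has chosen $B$ and needs a partial leaf. Pick a vertex of $N_B$ outside $V(F_j)\cup U_j$ that has not yet been picked for $j$ or for $B$, and that has been picked fewer than $n^{5\beta}$ times in all. These conditions exclude at most
\[
M+\log n+\theta|N_B|/4+mn^{-5\beta}\log n=o(|N_B|)
\]
vertices, so there is always a choice. Give colour $j$ to the required number of edges from this vertex to $S_B$.

\subsection{Completing the decomposition}

For $B\in\cB$, let $I_B$ be a uniformly random set of $\ell(B)$ leaves of $B$, among those not picked as partial leaves for $B$. This is possible by Claim~\ref{claim:cores}(a), and we make these choices independently. Call the leaves of $B$ that are neither partial nor in $I_B$ \emph{spare}. A given leaf is spare with probability at most $2\theta$. By Lemma~\ref{lem:bicliques}(b) and Theorem~\ref{thm:chernoff}(a), we can fix the sets $I_B$ so that each vertex is spare in $O(\theta\tau)$ bicliques. For $u\in Y$, let $I_u$ be any set of $\ell(u)$ vertices of $N_u$.

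Let $R$ be obtained from $G^*$ by removing the edges between $u$ and $I_u$ for $u\in Y$, the edges between $S_B$ and $I_B$ for $B\in\cB$, and the edges already coloured at partial leaves. We have removed exactly $\sum_g|D^Y_g|+\sum_s|D_s|$ edges, so
\[
e(R)=|D_R|=(1+o(1))t_R,
\]
unless $G^*$, and hence $R$, is empty.

We claim that $\Delta(R)\le2\tau$. By~\eqref{eq:Yload}, a vertex of $Y$ has degree at most $(1+o(1))\tau+|Y|$ in $R$. Any other vertex has at most $\tau$ edges in $G_0$ and at most $|Y|=o(\tau)$ edges to $Y$. The bicliques in whose core it lies contribute at most $2\theta n^{1+10\beta}=o(\tau)$ further edges. Those in which it is a spare or partial leaf contribute $O((\theta\tau+n^{5\beta})\log n)=o(\tau)$.

Now define the following tasks.
\begin{itemize}[nosep]
\item Each $T\in X\cup Y\cup\cB$ gives a task whose items are the vertices of $I_T$, with $\ell_j(T)$ slots of colour $j$. It has $\ell(T)=(1-o(1))|N_T|$ items.
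\item If $R$ is nonempty, it gives a task whose items are its edges, with $r_j(D_R)$ slots of colour $j$.
\end{itemize}
Let $\Phi_j$ consist of $V(F_j)$, $U_j$, and the partial leaves and centres of colour $j$. Then $|\Phi_j|\le M$.

\begin{claim}
These tasks satisfy the conditions of Lemma~\ref{lem:assign}.
\end{claim}
\begin{proof}
Every share in a task $T\in X\cup Y$ is at most $w/\ell(T)\le n^{-8\beta}$. Every share in a task $T\in\cB$ is at most $L/\ell(T)\le n^{-8\beta}$. Every share in $R$ is at most $3/\kappa$, by~\eqref{eq:width}.

For (A1), fix $v$ and $j$. At most $W+1$ tasks from $X\cup Y$ have slots of colour $j$, so these contribute $o(1)$. The bicliques contribute at most $1/250+o(1)$, by Claim~\ref{claim:cores}(c). The task $R$ contributes at most $2\tau\cdot3/\kappa=6/C_0$. The total is less than $1/100$.

For (A2), note that $v\in\Phi_j$ only if $j\le M$, or $v$ is a centre of $j$, or $v\in U_j$, or $v$ is a partial leaf of colour $j$. Let $v$ be an item of $T\in X\cup Y\cup\cB$. The first two cases have total share $o(1)$ in $T$. For $T\in X\cup Y$ this is Claim~\ref{claim:stars}. For $T\in\cB$ it follows from Claim~\ref{claim:cores}(b), since $v\notin A$ is never a centre. The third case has share $o(1)$ by Claim~\ref{claim:cores}(e), and the fourth has share at most $\lceil n^{5\beta}\rceil n^{-8\beta}=o(1)$.

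Now let $v$ be an endpoint of an edge of $R$, so that $v\notin X$. By~\eqref{eq:Ycount} and Claim~\ref{claim:cores}(d), $v$ lies in $\Phi_j$ for at most $M+n^{1-\sigma/3}+n^{0.8}+\lceil n^{5\beta}\rceil=o(\kappa)$ colours. These have total share $o(1)$ in $R$.

For (A3), the items of a task other than $R$ are at least $n^{1-2\beta}/2$ distinct vertices, while $|\Phi_j|\le M=o(n^{1-2\beta})$. It remains to count the edges of $R$ that meet $\Phi_j$. The only vertices of $Y$ in $\Phi_j$ are the $W$ centres from $Y$. So among the edges of $R$ that meet $Y$, at most $2\tau W+M|Y|$ meet $\Phi_j$. As $|Y|\ge Wn^{\sigma/2}$, this is $o(e(R))$ by~\eqref{eq:tR}. If $R$ also has edges that avoid $Y$, then $\mu$ or $e(G_0)$ is large. In that case $t_R\ge\theta n^{2-\sigma/10}$, and altogether at most $2\tau M=o(t_R)$ edges of $R$ meet $\Phi_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
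Take the assignment given by Lemma~\ref{lem:assign}, and let $H_j$ consist of the following pieces:
\begin{itemize}[nosep]
\item the graph $F_j$;
\item for each centre $u$ of $j$, the star joining $u$ to the items of $I_u$ that have colour $j$;
\item for each biclique $B$ chosen by a component of colour $j$, all edges between $S_B$ and the items of $I_B$ that have colour $j$, together with the coloured edges at the partial leaf of that component, if it has one;
\item the edges of $R$ that have colour $j$.
\end{itemize}
Every edge of $G$ lies in exactly one $H_j$. By construction, $V(F_j)$ and the centres, cores and partial leaves of colour $j$ are pairwise disjoint. They all lie in $\Phi_j$, and the items of colour $j$ avoid $\Phi_j$ and each other. Hence $H_j$ is the vertex-disjoint union of $F_j$, stars of sizes $r_j(D_X)$ and $r_j(D^Y_g)$, the graphs $J_s(r_j(D_s))$, and a matching of size $r_j(D_R)$. Here any diagram that we did not define is taken to be empty.

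The diagrams $D_F$, $D_X$, $D^Y_g$, $D_s$ and $D_R$ partition $D$, so $e(H_j)=r_j(D)$. Rows are non-increasing, so each piece of $H_{j+1}$ is isomorphic to a subgraph of the corresponding piece of $H_j$. Therefore $H_1,\ldots,H_m$ is a $D$-decomposition of $G$.
\end{proof}

\section{Conclusion}

We have shown that any distinct sizes up to $c\sqrt e\log e$ can be prescribed in a nested decomposition, and that this bound has the right order. Two parts of Balla's question remain open.

The first concerns the $2\log e$ largest terms. Proposition~\ref{prop:lower} does not restrict them, and they can indeed be bigger. For $m=2$, the theorem of Lee, Loh, and Sudakov~\cite{LLS} says that the smaller term can have order $(e\log e)^{2/3}$ and no more. Optimising the density in the proof of Proposition~\ref{prop:lower} suggests the following common extension of their theorem and Theorem~\ref{thm:main}.

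\begin{problem}
Is there $c>0$ such that a strictly increasing sequence with sum $e$ is universal whenever, for each $k\ge2$, its $k^{\text{th}}$ largest term is at most $c\,e^{k/(2k-1)}(\log e)^{(2k-2)/(2k-1)}$?
\end{problem}

The second concerns repeated sizes. Lemma~\ref{lem:main}(i) allows many repetitions, but it requires the largest terms to be distinct. When all sizes are equal, some edges may have to be left out. For instance, a large star together with $k-1$ isolated edges cannot be split into $k$ isomorphic parts unless at least $k-1$ edges are deleted. We do not know whether the remainder in Theorem~\ref{thm:near} can be reduced to this order.

\begin{problem}
Is there $C$ such that, for $k\ge C\sqrt e/\log e$, every graph with $e$ edges can be decomposed into $k$ isomorphic graphs and a remainder of at most $Ck$ edges?
\end{problem}

Finally, our argument uses Theorem~\ref{thm:klps} and needs $e$ to be very large, so it says nothing about the ascending subgraph decomposition conjecture for small $m$.

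\begin{thebibliography}{99}

\bibitem{ABCEO} Y.~Alavi, A.~J.~Boals, G.~Chartrand, P.~Erd\H{o}s, and O.~R.~Oellermann, \emph{The ascending subgraph decomposition problem}, Congr. Numer. \textbf{58} (1987), 7--14.

\bibitem{EW} M.~N.~Ellingham and N.~C.~Wormald, \emph{Isomorphic factorization of regular graphs and 3-regular multigraphs}, J. London Math. Soc. (2) \textbf{37} (1988), 14--24.

\bibitem{EPP} P.~Erd\H{o}s, J.~Pach, and L.~Pyber, \emph{Isomorphic subgraphs in a graph}, Combinatorics (Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai \textbf{52} (1988), 553--556.

\bibitem{EP} P.~Erd\H{o}s and L.~Pyber, \emph{Covering a graph by complete bipartite graphs}, Discrete Math. \textbf{170} (1997), 249--251.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{FG} R.~J.~Faudree and R.~J.~Gould, \emph{Ascending subgraph decompositions for forests}, Congr. Numer. \textbf{70} (1990), 221--229.

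\bibitem{FH} H.-L.~Fu and W.-H.~Hu, \emph{Ascending subgraph decompositions of regular graphs}, Discrete Math. \textbf{253} (2002), 11--18.

\bibitem{HRW} F.~Harary, R.~W.~Robinson, and N.~C.~Wormald, \emph{Isomorphic factorisations. I. Complete graphs}, Trans. Amer. Math. Soc. \textbf{242} (1978), 243--260.

\bibitem{KLPS} K.~Katsamaktsis, S.~Letzter, A.~Pokrovskiy, and B.~Sudakov, \emph{Ascending subgraph decomposition}, arXiv:2308.11613 (2023).

\bibitem{KPSS} A.~Krapivin, B.~Przybocki, N.~Sanhueza-Matamala, and B.~Subercaseaux, \emph{Optimal and efficient partite decompositions of hypergraphs}, arXiv:2511.11855 (2025).

\bibitem{LLS} C.~Lee, P.-S.~Loh, and B.~Sudakov, \emph{Self-similarity of graphs}, SIAM J. Discrete Math. \textbf{27} (2013), 959--972.

\bibitem{LS} L.~Lu and L.~Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

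\bibitem{McD} C.~McDiarmid, \emph{Concentration}, Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, 195--248.

\bibitem{Tijdeman} R.~Tijdeman, \emph{The chairman assignment problem}, Discrete Math. \textbf{32} (1980), 323--330.

\bibitem{Wormald} N.~C.~Wormald, \emph{Isomorphic factorizations VII. Regular graphs and tournaments}, J. Graph Theory \textbf{8} (1984), 117--122.

\end{thebibliography}
\end{document}
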